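\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ft}{\tilde{\mathcal F}_{\alpha,J,L}}
\newcommand{\per}{\mathrm{Per}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\uP}{\underline\Phi}

\title{Striped patterns for generalized antiferromagnetic functionals with power law kernels of every exponent $p\ge d+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the competition between the $1$-perimeter and the repulsive kernel $(|z|_1+1)^{-p}$ in $\R^d$. Near the critical surface tension, minimizers were known to be periodic stripes for $p\geq d+2$ and for $p$ in a small, unquantified interval below $d+2$. We prove this in every dimension for all $p>d+1$, which is the whole range in which a critical surface tension exists. We also prove it at the thin film exponent $p=d+1$, for large surface tension. The only assumption is that the optimal stripe width exceeds an explicit constant, independent of $d$, of $p$ and of the size of the box.
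\end{abstract}

\section{Introduction}

Let $d\ge1$, $\alpha\le1$ and $J,L>0$. For a $[0,L)^d$-periodic set $E\subset\R^d$ of locally finite perimeter we study
\begin{equation}\label{eq:F}
\Ft(E)=\frac1{L^d}\Big(J\,\per_1(E,[0,L)^d)-\int_{[0,L)^d}\int_{\R^d}|\chi_E(z)-\chi_E(z')|\,K_\alpha(z-z')\,dz'\,dz\Big).
\end{equation}
Here $\per_1=\sum_i\per_{1i}$, where $\per_{1i}(E,\cdot)$ is the total variation of $\partial_i\chi_E$, and
\[
K_\alpha(z)=(|z|_1+1)^{-p},\qquad |z|_1=\textstyle\sum_i|z_i|,\qquad p=d+2-\alpha .
\]
The constant $J_c=\int_{\R^d}|z_1|K_\alpha(z)\,dz$ is finite exactly when $\alpha<1$. Above it the minimizers are trivial, and slightly below it they are expected to be striped. For $\alpha=1$, an anisotropic version of the thin magnetic film model, $J_c=+\infty$ and the corresponding regime is that of large $J$. By \emph{periodic stripes of width $h$} we mean a translate of $\{z:\sin(\pi z_i/h)>0\}$ for some $i$, up to null sets.

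On the lattice, Giuliani and Seiringer \cite{GS} proved stripe formation for $p>2d$, following \cite{GLL,GLS}. For \eqref{eq:F} and $p>2d$, Goldman and Runa \cite{GR} obtained stripes in the limit $J\uparrow J_c$. Daneri and Runa \cite{DR} proved that minimizers are exactly stripes when $\alpha\le0$ and $J$ is close to $J_c$. Kerschbaum \cite{K} extended this to $\alpha\le\bar\alpha$, for a small $\bar\alpha>0$ given by a compactness argument. To our knowledge this is the best range available for \eqref{eq:F}. In the isotropic setting, Daneri and Runa \cite{DRiso} treat $p\ge d+3$, and Reggiani \cite{R} has recently proved minimality of lamellae for the Ohta--Kawasaki and Yukawa energies in dimensions $2\le d\le7$.

Let $e(h)$ be the value of \eqref{eq:F} on periodic stripes of width $h$. For $0<J<J_c$ this function has a unique minimum point $h^*=h^*_{\alpha,J}$, which increases from $0$ to $+\infty$ with $J$ (Lemma \ref{lem:1d}). Our result is the following.

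\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha\le1$, and let $J<J_c$ be such that $h^*\ge10^5$. Then, for every $L>0$ and every $[0,L)^d$-periodic set $E$ of locally finite perimeter,
\[
\Ft(E)\ge e(h^*),
\]
with equality if and only if $E$ consists of periodic stripes of width $h^*$. In particular, if $L=2kh^*$ with $k\in\mathbb N$, these stripes are the only minimizers.
\end{theorem}

For $\alpha<1$ the hypothesis says that $\tau=J_c-J$ is small. The rescaled functional $\mathcal F_{\alpha,\tau,L}$ of \cite{DR,K} differs from \eqref{eq:F} by a dilation and a positive factor. Hence \cite[Theorem 1.1]{K} holds for every $\bar\alpha<1$, and the endpoint $\alpha=1$ is covered as well. The number $10^5$ is not optimized, but for $d\ge2$ some lower bound on $h^*$ is necessary (Remark \ref{rem:check}). We do not treat $d<p<d+1$.

The proofs in \cite{DR,K} rest on a rigidity property of the limit $\tau\to0$, which is lost for $p<d+2$ because corners then have finite energy. We argue directly on the Fourier coefficients of $\chi_E$. We start from a one-dimensional comparison kernel in the spirit of linear programming bounds \cite{CE}. This kernel, and the splitting of the excess energy into a geometric and a spectral part, appear in \cite{R}. There the spectral part is nonnegative frequency by frequency. For $K_\alpha$ it is not, and the work lies in compensating its negative part.

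For this we use mixed second differences of $\chi_E$, related to the corner energy of \cite{GLL} and the cross term of \cite{GR}. They take integer values, so their squares control their absolute values. This is the mechanism of the pentagonal inequality for cut metrics \cite{DL}. It lets us move energy from small scales to the scale of the stripes (Proposition \ref{prop:corner}), and the problem becomes a pointwise inequality between explicit multipliers. The constants matter. Every decimal number below comes from evaluating a displayed closed expression.

\section{Notation and preliminary results}

We write $z$ for points and $y$ for frequencies. Most quantities depend on a parameter $x>0$, which we often omit. An integral with no domain and no differential is over $x\in(0,\infty)$. We set
\[
T=\tanh^2x,\qquad S=1-T,\qquad U=\frac1{\sinh^2x}=\frac ST,\qquad \mu=\frac1{x^2}-U,
\]
and, for $b\in\R$,
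\[
\sigma(b)=\sin^2b,\qquad P(b)=\frac{x^2}{x^2+b^2},\qquad \Phi(b)=P(b)\big(1+U\sigma(b)\big).
\]
On $[0,2]$ let $\xi(a)=S\sinh^2(x(1-a/2))$ and $k=-\xi'$. The function $k$ is nonnegative and decreasing, has mass $T$, and satisfies
\begin{equation}\label{eq:k}
\Phi(b)=\frac1T\int_0^2k(a)\cos(ab)\,da,\qquad
m:=\int_0^2a\,k(a)\,da=\int_0^2\xi(a)\,da=\frac{\tanh x}x-S .
\end{equation}
Up to normalization, $k$ is the one-dimensional kernel of \cite{R}. Note that $0<P\le\Phi\le1$. Finally,
\[
B=\frac{m^2}T=\Big(\frac1x-\frac1{\sinh x\cosh x}\Big)^2\le\min\Big\{\frac{4x^2}9,\frac1{x^2}\Big\}.
\]

We use the following integrals, which are elementary or follow from the residue theorem:
\begin{equation}\label{eq:int}
\begin{gathered}
\int S=1,\quad \int xS=\log2,\quad \int x^2S=\frac{\pi^2}{12},\quad \int x^2U=\frac{\pi^2}6,\quad \int B=4\log2-2,\\
\int T\mu=\frac{14\zeta(3)}{\pi^2}-1\approx0.705114,\qquad
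\int T\mu^2=\frac{28\zeta(3)}{\pi^2}-\frac{124\zeta(5)}{\pi^4}-2\approx0.090237,\\
\int\mu P(\tfrac\pi2)=3-\frac{\pi^2}4,\qquad \int SP(\tfrac\pi2)=1-\frac{\pi^2}{12},\qquad
\int\frac{SP(\frac\pi2)}{x^2+\pi^2/4}=\frac16-\frac{\zeta(3)}{\pi^2}.
\end{gathered}
\end{equation}
In particular $\int T\mu^2\le0.128\int T\mu$.

We now define the multipliers. Let $\prec$ be a uniformly random ordering of $\{1,\dots,d\}$ and let $s_i$ be independent uniform signs. For $y\in\R^d$ put $Y_j=\sum_{i\prec j}s_iy_i$, $\sigma_i=\sigma(y_i)$, $\Sigma=\sum_i\sigma_i$ and
\begin{align*}
F_x&=\prod_iP(y_i)-T+T\sum_i(1-\Phi(y_i)),& D_x&=T\prod_i\Phi(y_i)-\prod_iP(y_i),\\
C_x&=T\,\E\sum_j(1-\Phi(Y_j))(1-\Phi(y_j)),& G&=\E\sum_j\sigma(Y_j)\sigma(y_j),\\
G^\sharp&=\frac1{14}\,\E\sum_j\sigma(Y_j)\sigma(14y_j).
\end{align*}
The functions $C_x,G,G^\sharp$ are nonnegative, and $C_x(y)>0$ unless $y$ lies on a coordinate axis. Telescoping $1-\prod_i\Phi(y_i)$ gives
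\begin{equation}\label{eq:CF}
C_x-F_x=D_x-T\,\E\sum_j(1-\Phi(y_j))\Big(\Phi(Y_j)-\prod_{i\prec j}\Phi(y_i)\Big).
\end{equation}
The average of $\sigma(Y_j)$ over the signs is $\frac12-\frac12\prod_{i\prec j}(1-2\sigma_i)$. Therefore
\begin{equation}\label{eq:G}
G=\frac\Sigma2-\frac14+\frac14\prod_i(1-2\sigma_i)=\E\lfloor\nu/2\rfloor,
\end{equation}
where $\nu$ is a sum of independent Bernoulli variables with means $\sigma_i$.

The next lemma is a form of the fact, known in probabilistic bin packing, that decreasing densities can be packed without waste.

\begin{lemma}\label{lem:pack}
Let $f\ge0$ be continuous and subadditive on $[0,\infty)$. Let $g,g_1,g_2$ be bounded, nonnegative and compactly supported.
\begin{enumerate}
\item If $g$ is nonincreasing and supported in $[0,c]$, then $\int_0^\infty fg\,da\ge\frac{f(c)}c\int_0^\infty ag\,da$.
\item Suppose that $g_1$ is supported in $[0,\ell]$, that $g_1-g_2$ is nonincreasing on $(0,\ell)$, and that $g_1,g_2$ have the same first moment. Then $\int_0^\infty fg_1\,da\ge\int_0^\infty fg_2\,da$.
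\end{enumerate}
\end{lemma}

\begin{proof}
Averaging $f(t)\le f(a)+f(t-a)$ over $a\in(0,t)$ gives $f(t)/t\le 2t^{-2}\int_0^tf\,da$. This also says that the right hand side is nonincreasing in $t$. So 1 holds for $g=\chi_{[0,t]}$ with $t\le c$, and in general by superposition. In 2, the function $(g_1-g_2)_+$ is nonincreasing and lies to the left of $(g_1-g_2)_-$. Apply 1 to it, and integrate in $c$ against $c\,(g_1-g_2)_-(c)$.
\end{proof}

\section{Monotonicity and comparison properties of the multipliers}

\begin{lemma}\label{lem:mon}
The following hold for all $b\in\R$.
\begin{enumerate}
\item $\mu$ is decreasing in $x$, and $3\le 1/\mu\le x^2+3/(1+2x^2/15)$.
\item $\Phi(b)\le(1+\mu b^2)^{-1}$.
\item $\omega(b):=\Phi(b)e^{\mu\sigma(b)}$ is nondecreasing in $x$ and at most $1$. In particular $\Phi(b)$ is nondecreasing in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing Taylor coefficients, with the help of $4\sinh^3x=\sinh3x-3\sinh x$, one finds
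\begin{equation}\label{eq:tay}
1-\frac{x^4}{15}\le\frac{x^3\cosh x}{\sinh^3x}\le1,\qquad \Big(\frac13-\mu\Big)\sinh^2x\ge\frac{x^4}{15}.
\end{equation}
Together with $1/\mu=x^2+x^4/(\sinh^2x-x^2)$, this gives 1.

For 2 and 3 we may assume $\sigma=\sigma(b)>0$. Then $\theta:=1/\sigma-1/b^2\ge\frac13+\frac\sigma{15}$, by the Laurent series of $1/\sin^2$ if $|b|<\pi$ and trivially otherwise. Point 2 is equivalent to $\mu\le\theta$. With $\kappa=1-\theta x^2$, a computation gives
\[
\frac{x^3(\sinh^2x+\sigma)}{2\sigma^2}\,\partial_x\log\omega=\frac{x^3\cosh x}{\sinh^3x}-\frac{\kappa(\sinh^2x+\sigma)}{\kappa\sigma+x^2},
\]
where $\kappa\sigma+x^2>0$. This is positive if $\kappa\le0$. If $\kappa>0$, the last fraction equals
\[
1-\frac{x^2(\theta-\mu)\sinh^2x}{\kappa\sigma+x^2}\le1-\frac{x^2(\sigma x^2+x^4)}{15(\sigma+x^2)}=1-\frac{x^4}{15},
\]
and \eqref{eq:tay} applies. Finally, $\omega\to1$ as $x\to\infty$.
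\end{proof}

\begin{lemma}\label{lem:diag}
Let $\uP=\Phi$ on $[-\pi,\pi]$ and $\uP=P$ elsewhere. Then
\begin{align}
\tfrac12\big(\uP(a+b)+\uP(a-b)\big)&\ge\uP(a)\Phi(b)&&\text{if }|b|\le\pi,\label{eq:d1}\\
\Delta(a,b):=\tfrac12\big(\Phi(a+b)+\Phi(a-b)\big)-\Phi(a)\Phi(b)&\ge-UP(\pi)\sigma(a)\sigma(b)&&\text{for all }a,b.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
We may take $a,b>0$. Put $P_*=P(\sqrt{a^2+b^2})$ and $\kappa=2ab/(x^2+a^2+b^2)$. Then $P(a\pm b)=P_*/(1\pm\kappa)$, and the mean of these two values is $\bar P=P_*/(1-\kappa^2)$. By Lemma \ref{lem:mon},
\begin{equation}\label{eq:star}
\bar P\ge P_*=\frac{P(a)}{1+b^2/(x^2+a^2)}\ge P(a)\Phi(b)\qquad\text{if }a^2\ge3 .
\end{equation}
This proves \eqref{eq:d1} for $a\ge\pi$. By symmetry we may now assume $b\le a<\pi$.

\emph{Case 1: $a+b\le\pi$ and $a\le3\pi/4$.} By \eqref{eq:k}, $T\Delta=\int_0^2(\cos at-\Phi(a))\cos (bt)\,k(t)\,dt$. The first factor has mean zero with respect to $k$ and changes sign once, from $+$ to $-$. The second is decreasing, since $b\le\pi/2$. Hence $\Delta\ge0$.

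\emph{Case 2: $a+b\le\pi$ and $a\ge3\pi/4$.} Both $P$ and $\sigma$ decrease on $[a-b,a+b]$. The mean of $\sigma(a\pm b)$ is $\sigma(a)+\sigma(b)\cos2a\ge\sigma(a)$. So the left side of \eqref{eq:d1} is at least $\bar P(1+U\sigma(a))$, and \eqref{eq:star} applies.

\emph{Case 3: $a+b>\pi$.} Write $\Phi(t)=P(t)+(1-P(t))\theta(t)$ with $\theta(t)=x^2U\sigma(t)/t^2$, and let $\theta=\theta(a)$. Since $a\geq\pi/2$ and $a-b\le2a-\pi$,
\[
\theta(a-b)\ge\theta(2a-\pi)=\Big(\frac{a\cos a}{a-\pi/2}\Big)^2\theta\ge\frac{\pi^2}4\theta\ge2\theta .
\]
Moreover $b\ge\pi-a\ge\frac43\sigma(a)$, so that
\[
\frac{\sigma(a)}\kappa\le\frac{3a}4+\frac{3x^2}{8a}\le a^2-1+\frac{a^2x^2}3\le\sigma(a)\frac{1-\theta}\theta .
\]
Thus $\theta\le(1-\theta)\kappa$, and the left side of \eqref{eq:d1} is at least
\[
\bar P+\theta(1-P(a-b))=\theta+\bar P(1-\theta-\theta\kappa)\ge\theta+(1-\theta)P_*
\ge\Phi(a)\Big(1+\frac{b^2}{(x^2+a^2)(1+U\sigma(a))}\Big)^{-1}.
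\]
The last step uses the convexity of $t\mapsto1/(1+t)$ and $\Phi(a)=\theta+(1-\theta)P(a)$. By Lemma \ref{lem:mon} it remains to check that $a^2(1+U\sigma(a))\ge3/(1+2x^2/15)$. This is clear if $a^2\ge3$ or $x\ge1.4$. Otherwise $\sigma(a)\ge0.97$ and $U\ge0.275$, so the left side exceeds $3$. This proves \eqref{eq:d1}.

If $a,b\le\pi$, then $\Delta\ge0$ by \eqref{eq:d1}. Otherwise assume, by symmetry, that $a\ge\pi$. The Cauchy--Schwarz inequality gives $\frac12\sum_\pm\sigma(a\pm b)/(1\pm\kappa)\ge\sin^2a\cos^2b$. Hence the mean of $\Phi(a\pm b)$ is at least $P_*(1+U\sigma(a))-UP(\pi)\sigma(a)\sigma(b)$, and \eqref{eq:star} gives \eqref{eq:d2}.
\end{proof}

\begin{corollary}\label{cor:CF}
One has $C_x-F_x\le3UG$ on $\R^d$. Moreover,
\[
C_x-F_x\le D_x\quad\text{if }|y|_\infty\le\pi,\qquad\qquad C_x-F_x\le(2U+S)P(\pi)\,G\quad\text{if }|y|_\infty>\pi .
\]
\end{corollary}

\begin{proof}
Let a prime mean that the first coordinate is omitted. Then
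\[
D_x=P(y_1)\Big[\sigma_1\Big({\prod}'\Phi(y_i)-{\prod}'P(y_i)\Big)+(1-\sigma_1)D_x'\Big],\qquad {\prod}'\Phi(y_i)-{\prod}'P(y_i)\le U\Sigma'.
\]
Since $\E(\nu-1)_+=\sigma_1\Sigma'+(1-\sigma_1)\E(\nu'-1)_+$, induction on $d$, symmetry and \eqref{eq:G} give
\[
D_x\le UP(|y|_\infty)\,\E(\nu-1)_+\le2UP(|y|_\infty)\,G .
\]
Now fix the ordering and average over the signs. If $|y|_\infty\le\pi$, iterating \eqref{eq:d1} gives $\E\Phi(Y_j)\ge\E\uP(Y_j)\ge\prod_{i\prec j}\Phi(y_i)$. So $C_x-F_x\le D_x$ by \eqref{eq:CF}. For general $y$, telescoping twice shows that the averaged sum in \eqref{eq:CF} equals
\[
\sum_j\E\Delta(Y_j,y_j)\Big(1-\prod_{i\succ j}\Phi(y_i)\Big).
\]
By \eqref{eq:d2}, $C_x-F_x\le D_x+SP(\pi)G$. All three claims follow.
\end{proof}

\section{The one-dimensional problem}

Put $\beta=1-\alpha\ge0$. From $K_\alpha(z)=\Gamma(p)^{-1}\int_0^\infty\lambda^{p-1}e^{-\lambda}e^{-\lambda|z|_1}d\lambda$ we obtain the Fourier transform
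\begin{equation}\label{eq:Khat}
\int_{\R^d}K_\alpha(z)e^{-iq\cdot z}dz=\frac{2^d}{\Gamma(p)}\int_0^\infty\lambda^\beta e^{-\lambda}\prod_i\frac{\lambda^2}{\lambda^2+q_i^2}\,d\lambda .
\end{equation}

\begin{lemma}\label{lem:1d}
The function
\[
j(h)=\frac{2^{d-1}h}{\Gamma(p)}\int_0^\infty\lambda^\beta e^{-\lambda}\,m(\lambda h/2)\,d\lambda
\]
is an increasing bijection from $(0,\infty)$ onto $(0,J_c)$. For $0<J<J_c$, the unique minimum point of $e$ is $h^*=j^{-1}(J)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Khat} and the Fourier series of the square wave,
\[
e(h)=\frac Jh-\frac{2^{d-1}}{\Gamma(p)}\int_0^\infty\lambda^\beta e^{-\lambda}\,\frac{\tanh(\lambda h/2)}{\lambda h/2}\,d\lambda ,
\]
so $h^2e'(h)=j(h)-J$. The function $xm(x)=\tanh x-xS$ increases strictly from $0$ to $1$. Hence $j$ increases from $0$ to $2^d\Gamma(p)^{-1}\int_0^\infty\lambda^{\beta-1}e^{-\lambda}d\lambda=J_c$.
\end{proof}

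We rescale so that the optimal width becomes $2$. Given $E$, set
\[
u(z)=2\chi_E(h^*z/2)-1,\qquad \rho_i=\frac{h^*}{2L^d}\per_{1i}(E,[0,L)^d),\qquad \eps=\frac2{h^*},\qquad w(x)=\Big(\frac{2x}3\Big)^\beta e^{-\eps x}.
\]
Let $u=\sum_y\hat u(y)e^{iy\cdot z}$ and $\av f=\sum_y|\hat u(y)|^2f(y)$, so that $\av1=1$. We write $\fint$ for the mean over a period cell. The translation estimate for $BV$ functions gives, for $a\ge0$,
\[
\av{1-\cos ay_i}=\fint|u(z+ae_i)-u(z)|\,dz\le2a\rho_i .
\]

\begin{proposition}\label{prop:dec}
There is a constant $c_*>0$, independent of $E$ and $L$, such that
\begin{equation}\label{eq:dec}
\Ft(E)-e(h^*)=c_*\int w\,\big(R_x+\av{F_x}\big),\qquad
R_x=\sum_i\int_0^2k(a)\big(2a\rho_i-\av{1-\cos ay_i}\big)\,da\ge0 .
\end{equation}
If $u$ depends on one coordinate only, then \eqref{eq:dec} is nonnegative and vanishes exactly for periodic stripes of width $h^*$.
\end{proposition}

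\begin{proof}
Substitute $\lambda=\eps x$ in \eqref{eq:Khat} and in $J=j(h^*)$. This gives
\[
\Ft(E)=c_*\int w\,\Big(2m\sum_i\rho_i-1+\Big\langle\prod_iP(y_i)\Big\rangle\Big),\qquad e(h^*)=-c_*\int wS .
\]
Now \eqref{eq:dec} follows from \eqref{eq:k}. On the $i$-th axis, $F_x=SP(y_i)\cos^2y_i\ge0$. Suppose that $u=u(z_i)$ and that \eqref{eq:dec} vanishes. Then $\hat u$ is supported on odd multiples of $\frac\pi2e_i$, so $u(z+2e_i)=-u(z)$. The integrand of $R_x$ vanishes at $a=2$, so $\rho_i=1/2$. Thus $u$ has exactly one jump in each half-open interval of length $2$.
\end{proof}

\begin{remark}\label{rem:check}
For $d\ge2$ the conclusion of Theorem \ref{thm:main} fails when $J$ is small. Take $L=4h^*$ and the checkerboard of side $2h^*$ in the variables $z_1,z_2$. It has the same perimeter as the optimal stripes. At $x=\lambda h^*/2$ it satisfies $\av{\prod_iP(y_i)}\le(4x/\pi)^4$, while the stripes give $1-\tanh x/x\sim x^2/3$. So the checkerboard has lower energy as $h^*\to0$.
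\end{remark}

\section{Corner estimate and preliminary lemmas}

For $n>0$ let $\Xi_x(n)=\int_0^2\min\{\xi(a)/m,\,n\}\,da\in(0,1]$. Since $\Xi_x$ is $2$-Lipschitz and $\Xi_x(n)\le2n$, the function $8n^2-\Xi_x(n)^2$ is strictly increasing. Let $n_x$ be the point where it equals $1$, and put
\[
\gamma(x)=4Bn_x^2=\tfrac12B\big(1+\Xi_x(n_x)^2\big)\in[B/2,B].
\]

\begin{proposition}[Corner estimate]\label{prop:corner}
For every $x>0$ one has $\av{C_x}\ge\gamma(x)\av G$ and $\av{C_x}\ge\frac12B\av{G^\sharp}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix the ordering, the signs and $j$. Let $v=\sum_{i\prec j}s_ie_i$ and
\begin{gather*}
W_{a,b}(z)=u(z+av+be_j)-u(z+av)-u(z+be_j)+u(z),\\
Q(a,b)=\frac1{16}\fint W_{a,b}^2=\av{\sigma(aY_j/2)\,\sigma(by_j/2)},\qquad N(a,b)=\frac18\fint|W_{a,b}| .
\end{gather*}
Since $W_{a,b}$ takes even integer values, $N\le Q$. The difference $W_{a+a',b}-W_{a,b}$ is a translate of $W_{a',b}$. So $N$ is even and subadditive in each variable. Comparing Fourier symbols shows that $Q(a,b)=\frac1{16}\sum_{\pm,\pm}\fint u\,W_{\pm a,\pm b}$. As $|u|=1$, it follows that
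\[
Q(a+a',b)\le Q(a,b)+2N(a',b),
\]
and likewise in $b$. In particular $Q\le2N$ and, for $a,b\in[0,2]$,
\begin{equation}\label{eq:L}
Q(2,2)\le Q(a,b)+2N(2-a,b)+2N(a,2-b)+2N(2-a,2-b).
\end{equation}
Write $Q[g,g']=\int_0^2\int_0^2Q(a,b)g(a)g'(b)\,da\,db$, and similarly for $N$. By \eqref{eq:k}, the term of $\av{C_x}$ under consideration is $\frac4TQ[k,k]$. The corresponding terms of $\av G$ and $\av{G^\sharp}$ are $Q(2,2)$ and $Q(2,28)/14$. Lemma \ref{lem:pack}, applied in each variable, gives
\[
Q(2,28)\le2N(2,28)\le112\,m^{-2}N[k,k].
\]
This proves the second estimate.

\textbf{Step 2.} Comparing Taylor coefficients gives $\xi(1)\le\frac38m$. So at $n=\xi(1)/m$ we have $8n^2-\Xi_x(n)^2\le7n^2<1$. At $n=\xi(0)/m>\frac12$ the same expression exceeds $1$. Hence $n_x=\xi(\ell)/m$ for some $\ell\in(0,1)$. Put
\[
k_0=k\chi_{(0,\ell)},\qquad k_1=k\chi_{(\ell,2)},\qquad k_2(a)=k_1(2-a),
\]
and let $m_i$ be the first moment of $k_i$. Then $m_0+m_1=m$, $m_1+m_2=2\xi(\ell)$ and $m_1=m\,\Xi_x(n_x)$. The equation defining $n_x$ becomes
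\begin{equation}\label{eq:bal}
2m_0m_1+m_0^2=4m_1m_2+2m_2^2 ,
\end{equation}
which forces $m_0^2\ge2m_2^2$. On $(0,\ell)$ the function $k_0$ decreases, $k_1$ vanishes and $k_2$ increases. So Lemma \ref{lem:pack} applies with $g_1=k_0/m_0$ and $g_2=k_i/m_i$, $i=1,2$. Setting
\[
N_0=\frac{N[k_0,k_0]}{m_0^2},\qquad N_1=\frac{N[k_0,k_1]+N[k_1,k_0]}{2m_0m_1},
\]
we get $N_1\le N_0$, $N[k_2,k_2]\le m_2^2N_0$ and $N[k_2,k_1]+N[k_1,k_2]\le2m_1m_2N_1$. Now integrate \eqref{eq:L} against $k_1(a)k_1(b)$ and use \eqref{eq:bal}:
\begin{align*}
\xi(\ell)^2Q(2,2)&\le Q[k_1,k_1]+4m_1m_2N_1+2m_2^2N_0\\
&\le Q[k_1,k_1]+2m_0m_1N_1+m_0^2N_0\le Q[k,k].
\end{align*}
Since $4\xi(\ell)^2/T=\gamma(x)$, the first estimate follows.
\end{proof}

\begin{lemma}\label{lem:gamma}
One has $\int_0^{75}\gamma\,dx\ge0.426$.
\end{lemma}

\begin{proof}
For $x\le x'$ the ratio $\xi_{x'}/\xi_x$ is nonincreasing on $[0,2)$. Since $1-\Xi_x(n)=\max_\ell\big(m^{-1}\int_0^\ell\xi\,da-n\ell\big)$, it follows that $\Xi_x(n)\ge\Xi_{x'}(n)$. Hence, if $8n^2-1\le\Xi_{x'}(n)^2$, then $n_x\ge n$ and $\Xi_x(n_x)\ge\Xi_{x'}(n)$ for all $x\le x'$.

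Let $g(t)=\sinh t\cosh t-t$ and $0<t<x$. For $n=x\sinh^2t/g(x)$ one computes
\[
\Xi_x(n)=\frac{2(x-t)\sinh^2t+g(t)}{g(x)} .
\]
This gives the following values.
\[
\begin{array}{c|ccccccc}
x_i&1.5&2&2.5&3&4&5&10\\
t&0.85&1.19&1.56&1.96&2.8&3.68&8.33\\\hline
\text{upper bound for }8n^2-1&0.222&0.168&0.118&0.102&0.050&0.018&0.005\\
\text{lower bound $c_i$ for }\Xi_{x_i}(n)^2&0.224&0.191&0.159&0.133&0.092&0.067&0.023
\end{array}
\]
Since $B\le x^{-2}$, we have $\int_0^XB\,dx\ge4\log2-2-1/X$. With $c_8=0$ we conclude that
\[
2\int_0^{75}\gamma\,dx\ge4\log2-2-\frac1{75}+\sum_{i=1}^7(c_i-c_{i+1})\Big(4\log2-2-\frac1{x_i}\Big)\ge0.759+0.093 .\qedhere
\]
\end{proof}

The next two lemmas bound $\int D_x$ in two limiting situations. In the first, all coordinates of $y$ are infinitesimal. In the second, all but one are.

\begin{lemma}\label{lem:A}
For $\Sigma>0$ let $I(\Sigma)=\int(Te^{-\mu\Sigma}-e^{-\Sigma/x^2})$ and $G_0(\Sigma)=\frac\Sigma2-\frac14+\frac14e^{-2\Sigma}$. Then
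\begin{enumerate}
\item $I(\Sigma)+10^{-4}\le0.425\,\Sigma/3$ if $\Sigma\ge3/2$;
\item $I(\Sigma)+10^{-4}\le0.425\,G_0(\Sigma)$;
\item $\int U^2e^{-\Sigma/x^2}\ge1.68\,e^{-2\Sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:int} and Jensen's inequality for the measure $T\mu\,dx$,
\[
I(\Sigma)=\sqrt{\pi\Sigma}-1-\int T(1-e^{-\mu\Sigma})\le\bar I(\Sigma):=\sqrt{\pi\Sigma}-1-\frac{0.7051}{0.128}\big(1-e^{-0.128\Sigma}\big).
\]
One has $\bar I(3/2)<0.209$. Also $\bar I'\le0.142$ on $[3/2,6]$: replace the exponential in $\bar I'$ by its tangent at $3/2$, and evaluate the resulting convex function at the endpoints. This gives 1 for $\Sigma\le6$. For $\Sigma\ge6$ we use $t^{1-\lambda}-t\le\lambda$ with $t=e^{-\Sigma/x^2}$ and $\lambda=x^2U$. It yields $I\le\int x^2S<0.83$, which proves 1.

For $\Sigma\ge3/2$, point 2 follows from 1. On $(0,3/2]$ the function $g=\bar I-0.425\,G_0$ satisfies $g''\le-0.15$, $g(1.23)<-0.0008$ and $|g'(1.23)|<0.003$. Hence $g<-10^{-4}$ there.

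For 3 we use $\sinh x\le xe^{x^2/6}$, which gives
\[
e^{2\Sigma}\int U^2e^{-\Sigma/x^2}\ge e^{2\Sigma}\int x^{-4}e^{-2x^2/3-\Sigma/x^2}=\frac{\sqrt\pi}{4\Sigma^{3/2}}\Big(1+\sqrt{8\Sigma/3}\Big)e^{2\Sigma-\sqrt{8\Sigma/3}} .
\]
The right side is log-convex and exceeds $1.684$ at $\Sigma=1$. Its logarithmic derivative lies in $(-0.007,0)$ at $1$ and is positive at $1.01$. So it is everywhere at least $1.68$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $0\le\delta\le0.56$ and $0<r\le1$. Put $b=\frac\pi2-\delta$, $c=\sin^2\delta$ and $\varphi(r)=(1-e^{-2r^2})/(2r^2)$. Then
\[
\int\big(T\Phi(b)e^{-\mu r^2}-P(b)e^{-r^2/x^2}\big)+10^{-4}c\le0.425\,r^2\big(\tfrac12+(\tfrac12-c)\varphi(r)\big)+r^2Z,
\]
where $Z=0.0425(1-66r^2)$ if $\delta\le0.1$ and $r\le0.12$, and $Z=0$ otherwise.
\end{lemma}

\begin{proof}
The left side equals $I_1-I_2-I_3$, where
\[
I_1=\int P(b)(1-e^{-r^2/x^2}),\qquad I_2=\int T\Phi(b)(1-e^{-\mu r^2}),\qquad I_3=c\Big(\int SP(b)-10^{-4}\Big).
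\]

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:I1}
I_1\le\frac{\pi r^2}{2(\kappa_0b+\kappa_1r)}\qquad\text{for }(\kappa_0,\kappa_1)=(1,0.75)\text{ and for }(\kappa_0,\kappa_1)=(0.99,0.79).
\end{equation}
By scaling, $I_1=\frac\pi2bf(r/b)$ with $f(t)=\frac2\pi\int P(1)(1-e^{-t^2/x^2})$. One has $0\le f\le t^2$ and $f'=2t(f+1-2t/\sqrt\pi)$. The function $e^{-t^2}\big(t^2/(\kappa_0+\kappa_1t)-f\big)$ vanishes at $0$ and at $\infty$. Its derivative has the sign of
\[
2\kappa_0+\kappa_1t-2t^2(\kappa_0+\kappa_1t)-2(1-2t/\sqrt\pi)(\kappa_0+\kappa_1t)^2 .
\]
To four decimals, these two cubics are
\[
t\,(0.0068+0.2601t-0.2306t^2)\qquad\text{and}\qquad0.0198-0.1266t+0.3018t^2-0.1716t^3 .
\]
The local minimum of the second exceeds $0.004$. So each changes sign once on $(0,\infty)$, from $+$ to $-$, and \eqref{eq:I1} follows.

\textbf{Step 2.} Put $s=\pi^2/4-b^2=\delta(\pi-\delta)$ and $A(t)=\int T\mu\,\Phi(\sqrt t)$. The third derivative of $\cos\sqrt t$ is negative on $[0,\pi^2]$, as its alternating series shows. By \eqref{eq:k}, $A'''\le0$ on $[0,\pi^2/4]$. So on this interval $A$ lies above the quadratic polynomial determined by $A(0)=\int T\mu$, $A'(0)=-\int T\mu^2$ and $A(\pi^2/4)=\int\mu P(\frac\pi2)$. By \eqref{eq:int},
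\[
A(b^2)\ge0.5325+0.0495s+0.0082s^2\ge0.5325+0.155\delta .
\]
In $x$, the function $\Phi(b)$ increases and $\mu$ decreases. Chebyshev's inequality for $T\mu\,dx$ gives $\int T\mu^2\Phi(b)\le0.128A(b^2)$. Therefore
\begin{equation}\label{eq:I2}
I_2/r^2\ge A(b^2)(1-0.064r^2)\ge0.5325+0.155\delta-0.04r^2 .
\end{equation}
Jensen's inequality for $SP(\frac\pi2)\,dx$ gives $\int SP(b)\ge0.1775/(1-0.2527s)$. Moreover, expanding shows that $(1+0.73\delta)(1-0.2527s)\le1-\delta^2/3$ on $[0,0.56]$. Since $c\ge\delta^2(1-\delta^2/3)$,
\begin{equation}\label{eq:I3}
I_3\ge H(\delta):=0.177\,\delta^2(1+0.73\delta).
\end{equation}
By \eqref{eq:I1}--\eqref{eq:I3} it suffices to prove, for one of the two pairs $(\kappa_0,\kappa_1)$, that
\begin{equation}\label{eq:goal}
\frac{\pi/2}{\kappa_0b+\kappa_1r}-0.745-0.155\delta+0.04r^2-0.425(\tfrac12-c)\varphi(r)\le\frac{H(\delta)}{r^2}+Z .
\end{equation}

\textbf{Step 3.} Let $\delta\le0.1$ and $r\le1/3$, and take the first pair. We have $(\frac12-c)\varphi\ge\frac12(1-r^2)-\delta^2$, and the first term in \eqref{eq:goal} is at most $1-0.477r+0.228r^2+0.68\delta$. So the left side of \eqref{eq:goal}, minus $H/r^2$, is at most
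\[
0.0425-0.477r+0.481r^2+0.57\delta-0.177\delta^2/r^2\le0.0425-0.477r+0.94r^2 .
\]
This convex function is negative at $r=0.12$ and at $r=1/3$. On $[0,0.12]$ it lies below the concave function $Z$, because it does so at both endpoints.

\textbf{Step 4.} In the remaining region we take the second pair. The functions $(1-\varphi(r))/r$ and $c/\delta^{3/2}$ are increasing in our range. Hence $\varphi\ge1-0.57r$ and $c\le0.674\,\delta^{3/2}$. Also $1-0.57r\le0.51r^{-1/2}$. So the left side of \eqref{eq:goal} is at most
\[
M(\delta,r)=\frac{\pi/2}{0.99(\frac\pi2-\delta)+0.79r}-0.9575-0.155\delta+0.1212r+0.04r^2+0.1461\frac{\delta^{3/2}}{r^{1/2}} .
\]
This function is jointly convex on $[0,0.56]\times(0,\infty)$, and it decreases in $r$ on $(0,1]$. Since $M(0,\frac13)$ and $M(0.1,\frac13)$ are negative, \eqref{eq:goal} holds for $\delta\le0.1$ and $r\ge1/3$.

Let $\tilde M(\delta,r)=\inf_{0<r'\le r}M(\delta,r')$. It is jointly convex and equals $M$ for $r\le1$. With $\eta(\delta)=0.058+0.65\delta$, we claim that
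\begin{equation}\label{eq:eta}
r^2\tilde M(\delta,r)\le\eta(\delta)^3\qquad\text{for all }r>0 .
\end{equation}
Equivalently, $\tilde M(\delta,q\eta(\delta))-\eta(\delta)/q^2\le0$ for all $q>0$. This expression is convex in $\delta$, so it suffices to consider $\delta=0$ and $\delta=0.56$. By convexity in $r$, each of the following bounds $M\le a_0-a_1r$ is checked at the two endpoints of its interval. It implies $r^2M\le4a_0^3/(27a_1^2)$ there.
\[
\begin{array}{c|c|c|c}
\delta&\text{interval for }r&a_0-a_1r&\text{bound for }r^2M\\\hline
0&(0,0.16]&0.053-0.34r&0.000191\\
0.56&[0.3,0.6]&0.567-0.63r&0.069\\
0.56&[0.6,0.85]&0.41-0.37r&0.075\\
0.56&[0.85,1.5]&0.222-0.15r&0.073
\end{array}
\]
These bounds also show that $\tilde M(0,r)<0$ for $r\ge0.16$ and $\tilde M(0.56,r)<0$ for $r\ge1.5$. For $r\le0.3$ one has $r^2M(0.56,r)\le0.57r^2+0.062r^{3/2}<0.07$. As $\eta(0)^3>0.000195$ and $\eta(0.56)^3>0.075$, this proves \eqref{eq:eta}.

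Finally, $H^{1/3}$ is concave, being a geometric mean of affine functions. It exceeds $\eta$ at $\delta=0.1$ and at $\delta=0.56$. So $\eta^3\le H$ on $[0.1,0.56]$, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Setting the parameters}

By assumption $\eps\le2\cdot10^{-5}$. Split $w=w_0+w_1$, where $w_0=\min\{(2x/3)^\beta,1\}\,e^{-\eps x}$. We need two inequalities:
\begin{equation}\label{eq:budget}
\frac12\int_{75}^{3000}w_0B\,dx\ge0.0063,\qquad\qquad \int_0^{75}w_0\gamma\,dx+\int w_1(\gamma-3U)\ge0.425 .
\end{equation}
The first holds because $w_0B\ge0.999(1-\eps x)x^{-2}$ on $[75,3000]$. For the second, Lemma \ref{lem:gamma} and $\gamma\le\frac49x^2$ give
\[
\int_0^{75}w_0\gamma\,dx\ge0.426\,e^{-75\eps}-\beta\int_0^{3/2}\frac49x^2\log\frac3{2x}\,dx\ge0.425-\frac\beta6 .
\]
If $\beta=0$, then $w_1=0$ and we are done. Let $\beta>0$. On $[3/2,\infty)$, which is the support of $w_1$, we have $B\ge x^{-2}-\frac43U$. Hence $2(\gamma-3U)\ge x^{-2}-\frac{22}3U$, and the latter function changes sign once, from $-$ to $+$. The ratio $((2x/3)^\beta-1)/\log(2x/3)$ is increasing and at least $\beta$. Moreover
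\[
\int_{3/2}^{150}\frac{e^{-\eps x}}{x^2}\log\frac{2x}3\,dx\ge0.62,\qquad
\frac{22}3\int_{3/2}^\infty U\log\frac{2x}3\,dx\le\frac{44}9\int_{3/2}^\infty\Big(x-\frac32\Big)U\,dx\le0.25 ,
\]
where the last integral equals $-\log(1-e^{-3})$. It follows that $\int w_1(\gamma-3U)\ge\frac\beta2(0.62-0.25)\ge\frac\beta6$. This proves \eqref{eq:budget}.

\subsection{Decomposition of the frequency space}

We now show that, for every $y\in\R^d$,
\begin{equation}\label{eq:four}
\int w_0\,(C_x-F_x)\le0.425\,G+0.0063\,G^\sharp .
\end{equation}
If $|y|_\infty>\pi$, Corollary \ref{cor:CF} bounds the left side by $\pi^{-2}G\int x^2(2U+S)=\frac5{12}G$, which is enough. So let $|y|_\infty\le\pi$. By the same corollary it suffices to estimate $\int w_0D_x$. Relabel the coordinates so that $\sigma_1\ge\sigma_2\ge\dots$, and put $r=\sqrt{\Sigma-\sigma_1}$. If $r=0$, then $D_x\le0$, so we assume $r>0$.

We use the following observation. Suppose that $D_x\le\theta(x)f(x)$, where $\theta$ is nondecreasing with values in $[0,1]$. Suppose also that $f\ge-cS$ for a constant $c\ge0$, and that, for some $x_0\in[0,\infty]$, $f\ge0$ on $(0,x_0)$ and $f\le0$ on $(x_0,\infty)$. Replacing the nondecreasing factor $\theta w_0e^{\eps x}$ by its value at $x_0$, we get
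\begin{equation}\label{eq:obs}
\int w_0D_x\le\Big(\int e^{-\eps x}f\Big)_+\le\Big(\int f+10^{-4}c\Big)_+ .
\end{equation}
By Lemma \ref{lem:mon}, one admissible choice is
\begin{equation}\label{eq:f}
\theta=\prod_i\omega(y_i),\qquad f=e^{-\mu\Sigma}\Big(T-\prod_i\frac1{1+U\sigma_i}\Big),\qquad c=1 .
\end{equation}
Indeed, $f$ has the sign of $\prod_i(1+U\sigma_i)-1-U$, which is a convex function of $U$ vanishing at $U=0$.

For $a\ge0$ one has $e^a\ge(1+a)(1+0.35a^2)$. In fact the difference is at least $a^2\big(\frac3{20}-\frac{11a}{60}+\frac{a^2}{24}+\frac{a^3}{120}+\frac{a^4}{720}\big)$, and the convex bracket has its minimum, larger than $0.003$, near $a=1.4$. By point 3 of Lemma \ref{lem:A}, the function in \eqref{eq:f} therefore satisfies
\begin{equation}\label{eq:f2}
\int f\le I(\Sigma)-0.35\sum_i\sigma_i^2\int U^2e^{-\Sigma/x^2}\le I(\Sigma)-0.588\,e^{-2\Sigma}\sum_i\sigma_i^2 .
\end{equation}
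We distinguish three regions.

\emph{Region 1: $\sigma_1\ge1/2$ and $r\ge1$.} Here $\Sigma\ge3/2$. We claim that $-\prod_i(1-2\sigma_i)\le\frac23\Sigma-1$. The left side can be positive only if exactly one, or at least three, of the $\sigma_i$ exceed $1/2$. In the first case it is at most $(2\sigma_1-1)e^{-2}$, and in the second it is at most $2\sigma_3-1$. Both bounds are at most $\frac23\Sigma-1$. By \eqref{eq:G}, $G\ge\Sigma/3$. Now \eqref{eq:four} follows from \eqref{eq:obs}, \eqref{eq:f2} and point 1 of Lemma \ref{lem:A}.

\emph{Region 2: $\sigma_1\le1/2$, or $\sigma_1\le0.72$ and $r\le1$.} Put $q_i=(1-2\sigma_i)e^{2\sigma_i}$. The function $t^{-2}(1-(1-2t)e^{2t})$ has positive Taylor coefficients and is less than $5.52$ at $t=0.72$. Hence $0\le1-q_i\le5.52\,\sigma_i^2$. At most two of the $q_i$ are negative, and in each of the three resulting cases $1-\prod_iq_i\le\sum_i(1-q_i)$. By \eqref{eq:G},
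\[
G\ge G_0(\Sigma)-1.38\,e^{-2\Sigma}\sum_i\sigma_i^2 .
\]
Since $0.425\cdot1.38<0.588$, we obtain \eqref{eq:four} from \eqref{eq:obs}, \eqref{eq:f2} and point 2 of Lemma \ref{lem:A}.

\emph{Region 3: $\sigma_1\ge0.72$ and $r\le1$.} Write $\sigma_1=\sigma(b)=1-c$, with $b=\frac\pi2-\delta$ and $0\le\delta\le0.56$. Then $b\le|y_1|$. Using $1+U\sigma_i\le e^{U\sigma_i}$ for $i\ge2$, we get $D_x\le\theta f$ with
\[
\theta=\frac{P(y_1)}{P(b)}\prod_{i\ge2}\omega(y_i),\qquad
f=\Phi(b)e^{-\mu r^2}\Big(T-\frac{e^{-Ur^2}}{1+U\sigma_1}\Big)=T\Phi(b)e^{-\mu r^2}-P(b)e^{-r^2/x^2}.
\]
Here $f\ge-cS$, and the sign condition follows from convexity in $U$ as before. So \eqref{eq:obs} applies, and Lemma \ref{lem:B} bounds its right side. It remains to compare that bound with $G$ and $G^\sharp$.

At most one $\sigma_i$ with $i\ge2$ exceeds $1/2$. Hence $\prod_{i\ge2}(1-2\sigma_i)\le e^{-2r^2}$, and \eqref{eq:G} gives
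\[
G\ge r^2\big(\tfrac12+(\tfrac12-c)\varphi(r)\big).
\]
Suppose in addition that $\delta\le0.1$ and $r\le0.12$. For $j\ge2$ the event $1\prec j$ has probability $1/2$. On this event the average of $\sigma(Y_j)$ over the signs is at least $\sigma_1-r^2\ge0.975$. Also $\sin^2(nt)\ge n^2\sin^2t-\frac13n^4\sin^4t$ for integers $n\geq1$, by Markov's bound on the second derivative of the $n$-th Chebyshev polynomial. Therefore $G^\sharp\ge6.825\,r^2(1-66r^2)$, and so $0.0063\,G^\sharp\ge r^2Z$. This completes the proof of \eqref{eq:four}.

\subsection{Main estimate}

By \eqref{eq:four} and the bound $C_x-F_x\le3UG$,
\[
\int w\av{F_x}\ge\int w\av{C_x}-\Big(0.425+3\int w_1U\Big)\av G-0.0063\av{G^\sharp}.
\]
Apply the first estimate of Proposition \ref{prop:corner} to the part $w_0\chi_{(0,75)}+w_1$ of the weight, and the second to the part $w_0\chi_{(75,3000)}$. By \eqref{eq:budget} these parts absorb the two negative terms. With \eqref{eq:dec} we arrive at
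\[
\Ft(E)-e(h^*)\ge c_*\int wR_x+c_*\int_{3000}^\infty w_0\av{C_x}\,dx\ge0 .
\]

Suppose that equality holds. Then $\av{C_x}=0$ for some $x$, so $\hat u$ is supported on the coordinate axes. Thus $u(z)=\sum_iu_i(z_i)$. If two of the $u_i$ were nonconstant, $u$ would take at least three values. So $u$ depends on one coordinate only, and by Proposition \ref{prop:dec} the set $E$ consists of periodic stripes of width $h^*$. Conversely, these stripes have energy $e(h^*)$, and they are admissible when $L=2kh^*$. \qed

\end{document}
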